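\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Un}{\mathrm{U}(n)}
\newcommand{\GL}{\mathrm{GL}(n,\mathbb{C})}
\newcommand{\fSV}{f_{\mathrm{SV}}}

\title{\textbf{Correlation functions between singular values and one eigenvalue via traces of high powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allard and Kieburg computed the joint density of one squared eigenvalue modulus and $k$ squared singular values of a bi-unitarily invariant complex $n\times n$ random matrix $X$. They reduced it to a bordered determinant when the singular values form a polynomial ensemble. We give a short proof of both results. For $m\geq n$ and fixed singular values, the sum of the $2m$-th powers of the eigenvalue moduli has the same mean as $|\tr X^m|^2$, and this mean is given by the orthogonality of $n$ characters of the unitary group. These moments identify the conditional law of one modulus as an integral of a Lagrange interpolation polynomial. The determinantal formula then follows from a rank-one change of the kernel. The spherical transform and its regularised inversion are not needed.
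\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{State of the art}

Two decompositions attach a spectrum to a matrix $X\in\GL$:
\begin{enumerate}
\item[(i)] the \emph{singular value decomposition} $X=V\sqrt a\,W$, where $V,W$ are unitary and the diagonal matrix $a$ carries the squared singular values $a_1,\dots,a_n$;
\item[(ii)] the \emph{Schur decomposition} $X=U(z+T)U^\dagger$, where $U$ is unitary, $T$ is strictly upper triangular and the diagonal matrix $z$ carries the eigenvalues $z_1,\dots,z_n$.
\end{enumerate}
As in~\cite{AK}, the numbers $r_i=|z_i|^2$ are called the \emph{squared eigenradii}. For a single matrix they are tied to the $a_b$ only by $\prod_i r_i=\prod_b a_b$ and Weyl's inequalities~\cite{Weyl}. Much more is known when $X$ is random and \emph{bi-unitarily invariant}, meaning that its law is unchanged by left and right multiplication with unitary matrices. For large $n$ the relation is described by the Haagerup--Larsen theorem~\cite{HL} and the single ring theorem~\cite{GKZ}.

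At finite $n$, Wei and Fyodorov~\cite{WF} found the mean eigenvalue density for prescribed singular values. They used a supersymmetric colour-flavour transformation and an analytic continuation in a regularising parameter. Kieburg and K\"osters~\cite{KK} expressed the joint density of the eigenvalues through that of the singular values by means of the spherical transform. Starting from that relation, Allard and Kieburg~\cite{AK} obtained the joint density of one squared eigenradius and $k$ squared singular values. Their main result is a closed formula for it in the case of polynomial ensembles, whose hard edge limits are studied in~\cite{Allard}.

The present work proves the general formula and the closed formula of~\cite{AK} without using any result of \cite{AK,KK,WF}. The formulas are due to those authors, and only the proof is new. It rests on two known ideas.
\begin{itemize}
\item High powers of eigenvalues have independent uniform phases. This was shown by Rains~\cite{Rains} for compact groups and by Hough, Krishnapur, Peres and Vir\'ag~\cite{HKPV} for radial determinantal processes; see also~\cite{Kostlan,Dubach}. Our Lemma~\ref{lem:high} is the second-moment form of this fact for prescribed singular values.
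\item Moments of traces can be computed by expanding in characters. Diaconis and Shahshahani~\cite{DS} and Diaconis and Evans~\cite{DE} did this for Haar unitary matrices. Fyodorov and Khoruzhenko~\cite{FK} used such expansions for characteristic polynomials of a Haar unitary times a fixed matrix.
\end{itemize}
In related work, Benaych-Georges~\cite{BG} bounded the spectral radius in the single ring theorem through traces of powers. For Ginibre matrices, Dubach and Mai~\cite{DM} use the laws of the radii and of high powers to study moments of traces. Here we go from the traces to the law of the radii.

\subsection{Main results}

Throughout, $n\geq2$, $\R_+=(0,\infty)$, and $X$ has a bi-unitarily invariant probability density on $\GL$. We label the $r_i$ and the $a_b$ in independent, uniformly random orders, and write $\fSV$ for the density of $a=(a_1,\dots,a_n)$. For $0\leq k\leq n$, the \emph{$1,k$-point correlation function} $f_{1,k}$ is the density of $(r_1,a_1,\dots,a_k)$. Its existence is part of what we prove. The conditional distribution function of $r_1$ given $a$ is denoted by $F(r|a)$; see~\eqref{eq:Fdef}.

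For pairwise distinct $a_1,\dots,a_n$, let
\begin{equation}\label{eq:Lagrange}
L_ag(y)=\sum_{b=1}^n g(a_b)\,\ell_b(y),\qquad \ell_b(y)=\prod_{c\neq b}\frac{y-a_c}{a_b-a_c},
\end{equation}
be the Lagrange interpolation polynomial of a function $g$. We apply it to
\begin{equation}\label{eq:g}
g_r(v)=\Big(1-\frac vr\Big)^{n-1}\Theta(r-v)
\qquad\text{and}\qquad
\gamma_{r,t}(v)=\frac1v\,\varphi\Big(\frac vr,t\Big)\,\Theta(r-v),
\end{equation}
where $\Theta$ is the Heaviside step function and
\begin{equation}\label{eq:phi}
\varphi(x,t)=\frac{x(1-x)^{n-2}}{(1+t)^{n+2}}\Big[\Big(1-\frac xn\Big)(1+t)-(1-x)\Big(1+\frac1n\Big)\Big].
\end{equation}
Everything will be deduced from the following formula, proved in Section~\ref{sec:cond}. It is a form of \cite[Theorem~2.1]{WF} and of \cite[Corollary~1.2]{AK}.

\begin{theorem}\label{thm:cond}
If $a\in\R_+^n$ has pairwise distinct entries, then for all $r>0$
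\begin{equation}\label{eq:F}
F(r|a)=\int_0^\infty\frac{dt}{(1+t)^{n+1}}\,L_ag_r(-rt).
\end{equation}
This distribution function has the density
\begin{equation}\label{eq:rho}
\rho(r|a)=n\int_0^\infty dt\;L_a\gamma_{r,t}(-rt).
\end{equation}
\end{theorem}

Its first consequence is the general formula \cite[Theorem~1.1]{AK}, proved in Section~\ref{sec:general}. We write $\Delta_n(x)=\prod_{b<c}(x_c-x_b)$ and $\tau(j)=(1,\dots,j-1,j+1,\dots,n)$.

\begin{theorem}\label{thm:general}
For $0\leq k\leq n$,
\begin{equation}\label{eq:f1k}
f_{1,k}(r;a_1,\dots,a_k)=\int_{\R_+^{n-k}}da_{k+1}\cdots da_n\,\fSV(a)\,\rho(r|a).
\end{equation}
If $n>2$ and the entries of $a$ are pairwise distinct, then
\begin{equation}\label{eq:contour}
\rho(r|a)=\frac1n\Big(\prod_{p=0}^{n-1}p!\Big)\sum_{j=1}^n\int_{j+i\R}\frac{ds}{2\pi i}\,r^{j-1-s}\,
\frac{\det\begin{bmatrix}a_b^{s-1}\\ a_b^{\tau_c(j)-1}\end{bmatrix}_{\substack{b=1,\dots,n\\ c=1,\dots,n-1}}}{\Delta_n(s,\tau(j))\,\Delta_n(a)} .
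\end{equation}
Now let $a$ tend to a point $a^0\in\R_+^n$ with repeated entries.
\begin{enumerate}
\item[(i)] If the entries of $a^0$ are not all equal, then $F(\cdot|a^0)$ has a density. For $r\notin\{a_1^0,\dots,a_n^0\}$ it equals $\lim\rho(r|a)$, and it is given by~\eqref{eq:contour}, with l'H\^opital's rule applied to the integrands and the integrals understood as improper ones.
\item[(ii)] If they are all equal, then $\rho(r|a)\,dr$ converges weakly to the point mass at $a_1^0$.
\end{enumerate}
\end{theorem}

When $k<n$, case (ii) concerns only a null set of the integration variables in~\eqref{eq:f1k}, whatever the values of $a_1,\dots,a_k$.

The second consequence is the main result of~\cite{AK}, Theorem~1.5 there, which we prove in Section~\ref{sec:poly}. Suppose that $\fSV$ is a polynomial ensemble, and let $K$ be its kernel, chosen to be a polynomial of degree $n-1$ in the second argument (see Section~\ref{sec:ensembles}). For a bounded measurable function $g$ put
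\begin{equation}\label{eq:D}
Pg(y)=\int_0^\infty dv\,g(v)K(v,y),\qquad
D_k[g](y)=\det\left[\begin{array}{c|c}Pg(y)&Pg(a_c)-g(a_c)\\ \hline K(a_b,y)&K(a_b,a_c)\end{array}\right]_{b,c=1}^k .
\end{equation}

\begin{theorem}\label{thm:poly}
For a polynomial ensemble and $0\leq k\leq n$,
\begin{equation}\label{eq:poly}
\begin{split}
f_{1,k}(r;a_1,\dots,a_k)&=\frac{(n-k)!}{n!}\,\partial_r\int_0^\infty\frac{dt}{(1+t)^{n+1}}\,D_k[g_r](-rt)\\
&=\frac{(n-k)!}{(n-1)!}\int_0^\infty dt\;D_k[\gamma_{r,t}](-rt),
\end{split}
\end{equation}
where for $n=2$ we take $r\notin\{a_1,\dots,a_k\}$. In particular, one squared eigenradius has the density
\begin{equation}\label{eq:rhoEV}
\begin{split}
\rho_{\mathrm{EV}}(r)&=\partial_r\int_0^\infty\frac{dt}{(1+t)^{n+1}}\int_0^r dv\,\Big(1-\frac vr\Big)^{n-1}K(v,-rt)\\
&=n\int_0^\infty dt\int_0^r\frac{dv}{v}\,\varphi\Big(\frac vr,t\Big)K(v,-rt).
\end{split}
\end{equation}
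One squared singular value has the density $\rho_{\mathrm{SV}}(x)=K(x,x)/n$.
\end{theorem}

\begin{remark}
The functions $Pg_r-g_r$ and $P\gamma_{r,t}-\gamma_{r,t}$ are called $\hat\Omega(r;\cdot)$ and $\Omega(r,\cdot,t)$ in~\cite{AK}. There the $t$-integral in the first line of~\eqref{eq:poly} is written inside the first column, the only one that depends on $t$, and the theorem is stated for $n>2$.
\end{remark}

Section~\ref{sec:prelim} fixes the notation and states the three textbook formulas that we use. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:discussion} compares them with the original argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Vectors are identified with diagonal matrices. The symbols $dU$, $dV$, $dW$ denote normalised Haar measure on $\Un$, and all other integrals are with respect to Lebesgue measure. The entries of $a$ are almost surely distinct. By invariance, $X$ conditioned on $a$ is distributed as $V\sqrt a\,W$ with independent Haar unitaries $V,W$. This matrix is similar to $WV\sqrt a$, so we may take
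\begin{equation}\label{eq:Fdef}
F(r|a)=\frac1n\int dU\;\#\{i:\ r_i(U\sqrt a)\leq r\},
\end{equation}
which is defined for every $a\in\R_+^n$. The spectral radius is at most the operator norm, hence $F(r|a)=1$ for $r\geq\max_b a_b$.

\subsection{Integration over matrices and characters}

The first formula is the Jacobian of the Schur decomposition \cite[Section~15.1]{Forrester}. There is a constant $c_n>0$ such that every integrable function $h$ on $\C^{n\times n}$ that is invariant under unitary conjugation satisfies
\begin{equation}\label{eq:Schur}
\int dX\,h(X)=c_n\int_{\C^n}dz\,|\Delta_n(z)|^2\int dT\,h(z+T),
\end{equation}
where $T$ runs over the strictly upper triangular matrices.

The second is the orthogonality of characters. Let $\nu=(0,1,\dots,n-1)$. For $\kappa=(\kappa_0,\dots,\kappa_{n-1})$ set
\begin{equation}\label{eq:chi}
\chi_\kappa(x)=\frac{\det[x_b^{\kappa_c}]_{c,b}}{\Delta_n(x)},\qquad d_\kappa=\frac{\Delta_n(\kappa)}{\Delta_n(\nu)} .
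\end{equation}
Let the $\kappa_c$ be increasing non-negative integers. By Weyl's character and dimension formulas~\cite{Bump}, $\chi_\kappa$ evaluated at the eigenvalues of a matrix is the character of a representation $\pi_\kappa$ of $\GL$ of dimension $d_\kappa$. The restrictions of these representations to $\Un$ are irreducible and pairwise inequivalent. In an orthonormal basis of weight vectors $\pi_\kappa(\sqrt a)$ is diagonal and positive, so $\chi_\kappa(U\sqrt a)=\sum_i\pi_\kappa(U)_{ii}\,\pi_\kappa(\sqrt a)_{ii}$. Schur's relations say that the functions $\pi_\kappa(U)_{ii}$ are mutually orthogonal, with squared norms $1/d_\kappa$. Therefore
\begin{equation}\label{eq:orth}
\int dU\,\chi_\kappa(U\sqrt a)\,\overline{\chi_{\kappa'}(U\sqrt a)}=
\begin{cases}\chi_\kappa(a)/d_\kappa&\text{if }\kappa=\kappa',\\ 0&\text{if $\kappa$ and $\kappa'$ differ as sets.}\end{cases}
\end{equation}
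Permuting the entries of $\kappa$ multiplies $\chi_\kappa$ and $d_\kappa$ by the same sign. Thus~\eqref{eq:orth} holds for distinct non-negative integers in any order.

\subsection{Polynomial ensembles}\label{sec:ensembles}

A \emph{polynomial ensemble}~\cite{KS} is a probability density proportional to $\Delta_n(a)\det[w_{c-1}(a_b)]_{b,c=1}^n$, where the weights $w_0,\dots,w_{n-1}$ have absolutely convergent moments of orders $0,\dots,n-1$. Take a basis $p_0,\dots,p_{n-1}$ of the polynomials of degree less than $n$, and let $q_0,\dots,q_{n-1}$ be the dual basis in the span of the weights. Then
\begin{equation}\label{eq:K}
\int_0^\infty dv\,q_i(v)p_j(v)=\delta_{ij},\qquad K(x,y)=\sum_{j=0}^{n-1}q_j(x)p_j(y),\qquad \fSV(a)=\frac1{n!}\det[K(a_b,a_c)]_{b,c=1}^n .
\end{equation}
The third formula is the usual rule for integrating out variables~\cite{Borodin}, \cite[Chapter~5]{Forrester}:
\begin{equation}\label{eq:out}
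\int_{\R_+^{n-k}}da_{k+1}\cdots da_n\,\det[K(a_b,a_c)]_{b,c=1}^n=(n-k)!\,\det[K(a_b,a_c)]_{b,c=1}^k .
\end{equation}
It holds for every kernel $\sum_j q_j(x)p_j(y)$ built from two biorthonormal families. The $p_j$ need not be polynomials, and no positivity is required.

\section{The $1,k$-point correlation function}\label{sec:proofs}

The following lemma turns moments of the eigenradii into averages of polynomials in the matrix entries and their conjugates.

\begin{lemma}\label{lem:high}
For every $a\in\R_+^n$ and every integer $m\geq n$,
\begin{equation}\label{eq:high}
\int dU\,\sum_{i=1}^n r_i(U\sqrt a)^m=\int dU\,\big|\tr\big[(U\sqrt a)^m\big]\big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $X\in\C^{n\times n}$ put
\[
R(X)=|\tr X^m|^2-\sum_i|z_i|^{2m}=\sum_{i\neq l}z_i^m\,\bar z_l^{\,m},\qquad Q(X)=\iint dV\,dW\,R(VXW).
\]
Both functions are real, continuous and of polynomial growth. The claim is that $Q(\sqrt a)=0$. The function $\psi(X)=Q(X)e^{-\tr X^\dagger X}$ is bi-unitarily invariant, and so is Lebesgue measure. Together with~\eqref{eq:Schur} this gives
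\begin{equation}\label{eq:Qsquare}
\int dX\,Q(X)^2e^{-\tr X^\dagger X}=\int dX\,\psi(X)R(X)=c_n\sum_{i\neq l}\int_{\C^n}dz\;z_i^m\,\bar z_l^{\,m}\,|\Delta_n(z)|^2\,\Psi(z),
\end{equation}
where $\Psi(z)=\int dT\,\psi(z+T)$. All integrals converge absolutely.

For a diagonal unitary $\Phi$ we have $\psi(\Phi z+\Phi T)=\psi(z+T)$, and $T\mapsto\Phi T$ preserves $dT$. Hence $\Psi$ depends only on $|z_1|,\dots,|z_n|$. As a function of $\arg z_i$, the factor $|\Delta_n(z)|^2$ is a trigonometric polynomial of degree at most $n-1$, while $z_i^m$ has frequency $m\geq n$. So every term on the right of~\eqref{eq:Qsquare} vanishes on integration over $\arg z_i$. Since $Q$ is continuous, it is identically zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cond}}\label{sec:cond}

\emph{The high moments of $F$.} For $0\leq j\leq n-1$, let $\chi_{j,s}$ and $d_{j,s}$ be the quantities~\eqref{eq:chi} for the vector $\kappa$ obtained from $\nu$ by replacing the entry $j$ with $j+s$. Write $\ell_b(y)=\sum_{j=0}^{n-1}\ell_{bj}y^j$. Since $\ell_b(a_c)=\delta_{bc}$, the matrix $[\ell_{bj}]$ is the inverse of the Vandermonde matrix $[a_b^j]$. Expanding the determinant in $\chi_{j,s}$ along the modified row, and cancelling common factors in $d_{j,s}$, we get
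\begin{equation}\label{eq:hooks}
\chi_{j,s}(a)=\sum_{b=1}^n\ell_{bj}\,a_b^{j+s},\qquad
d_{j,s}=\prod_{c\neq j}\frac{s+j-c}{j-c}=\frac{(-1)^{n-1-j}}{j!\,(n-1-j)!\,s}\prod_{c=0}^{n-1}(s+j-c).
\end{equation}
Summing the first identity over $j$ gives $\sum_j\chi_{j,m}(a)=\sum_b a_b^m\ell_b(a_b)=\sum_b a_b^m$ for positive integers $m$. This is an identity of polynomials, so for every matrix $X$
\[
\tr X^m=\sum_{j=0}^{n-1}\chi_{j,m}(X).
\]
(It is the classical expansion of a power sum in hook Schur functions.) For $m\geq n$, the exponents of $\chi_{j,m}$ are distinct and $j$ is the only entry of $\nu$ missing from them. The $n$ sets of exponents are therefore different, and Lemma~\ref{lem:high} and~\eqref{eq:orth} yield
\begin{equation}\label{eq:moments}
\int_0^\infty r^m\,dF(r|a)=M(m)\quad(m\geq n),\qquad\text{where}\quad M(s)=\frac1n\sum_{j=0}^{n-1}\frac{\chi_{j,s}(a)}{d_{j,s}} .
\end{equation}

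\emph{The same moments for the claimed formula.} Let $G(r)$ be the right-hand side of~\eqref{eq:F}. It is continuous and vanishes for $r\leq\min_b a_b$. Interpolation reproduces the polynomial $v\mapsto(1-v/r)^{n-1}$, so
\[
\int_0^\infty\frac{dt}{(1+t)^{n+1}}\sum_{b=1}^n\Big(1-\frac{a_b}r\Big)^{n-1}\ell_b(-rt)=\int_0^\infty\frac{dt}{(1+t)^2}=1 .
\]
We subtract $G(r)$ and use $\int_0^\infty dt\,t^j(1+t)^{-n-1}=j!\,(n-1-j)!/n!$ to obtain
\begin{equation}\label{eq:tail}
1-G(r)=\sum_{b:\,a_b>r}\ \sum_{j=0}^{n-1}\ell_{bj}\,\frac{j!\,(n-1-j)!}{n!}\,(-r)^j\Big(1-\frac{a_b}r\Big)^{n-1}.
\end{equation}
For $\operatorname{Re}s>n-1$, Euler's Beta integral gives
\[
\int_0^{a_b}dr\,r^{s-1}(-r)^j\Big(1-\frac{a_b}r\Big)^{n-1}=\frac{(-1)^{n-1-j}\,(n-1)!\;a_b^{j+s}}{\prod_{c=0}^{n-1}(s+j-c)} .
\]
Comparing with~\eqref{eq:hooks}, we find
\begin{equation}\label{eq:MellinG}
s\int_0^\infty dr\,r^{s-1}\big(1-G(r)\big)=\frac1n\sum_{b,j}\frac{\ell_{bj}\,a_b^{j+s}}{d_{j,s}}=M(s)\qquad(\operatorname{Re}s>n-1).
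\end{equation}

\emph{Identification.} The left-hand side of~\eqref{eq:moments} equals $m\int_0^\infty dr\,r^{m-1}(1-F(r|a))$. Consider the bounded function $r^{n-1}(F(r|a)-G(r))$, which vanishes for $r\geq\max_b a_b$. By \eqref{eq:moments} and~\eqref{eq:MellinG} it is orthogonal to all polynomials on $[0,\max_b a_b]$. It is thus zero almost everywhere by the Weierstrass approximation theorem, and everywhere by right continuity. This proves~\eqref{eq:F}.

By~\eqref{eq:tail}, the continuous function $F(\cdot|a)$ is piecewise a Laurent polynomial, so its derivative is a density. To compute it, substitute $u=rt$ in~\eqref{eq:F}:
\[
F(r|a)=\sum_{b:\,a_b<r}\int_0^\infty du\,\frac{r(r-a_b)^{n-1}}{(r+u)^{n+1}}\,\ell_b(-u).
\]
With $x=v/r$ and $t=u/r$,
\[
\partial_r\frac{r(r-v)^{n-1}}{(r+u)^{n+1}}=\frac{(1-x)^{n-2}}{r^2(1+t)^{n+2}}\big[(n-x)(1+t)-(n+1)(1-x)\big]=\frac{n}{rv}\,\varphi(x,t).
\]
This is $O((1+u)^{-n-1})$ locally uniformly in $r$, and $\ell_b$ has degree $n-1$. We may therefore differentiate under the integral for $r\notin\{a_1,\dots,a_n\}$. Returning to the variable $t$ gives~\eqref{eq:rho}.\qed

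\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The pair $(r_1,a)$ has the density $\fSV(a)\rho(r|a)$, and~\eqref{eq:f1k} is its marginal.

Let $n>2$. Then $\rho(\cdot|a)$ is continuous by~\eqref{eq:rho}, and it has compact support in $\R_+$. By~\eqref{eq:MellinG},
\begin{equation}\label{eq:Mellin}
\int_0^\infty dr\,r^s\rho(r|a)=M(s)
\end{equation}
for $\operatorname{Re}s>n-1$. The left-hand side is entire in $s$. So is each ratio $\chi_{j,s}(a)/d_{j,s}$, because the zeros $s=c-j$ of $d_{j,s}$ are simple and two rows of the determinant coincide there. Hence~\eqref{eq:Mellin} holds for all $s$. On the imaginary axis each ratio is $O(|s|^{1-n})$ by~\eqref{eq:hooks}, and thus integrable. Fourier inversion in the variable $\log r$ gives
\begin{equation}\label{eq:inv}
\rho(r|a)=\frac1n\sum_{j=0}^{n-1}\int_{i\R}\frac{ds}{2\pi i}\,r^{-1-s}\,\frac{\chi_{j,s}(a)}{d_{j,s}} .
\end{equation}
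This is~\eqref{eq:contour} in other variables. To see it, move the entry $j+s$ of $\kappa$ to the front, which leaves $\chi_\kappa/d_\kappa$ unchanged, and rename $j+1$ as $j$ and $s+j+1$ as $s$. Then use that $\Delta_n$ is translation invariant and that $\Delta_n(\nu)=\prod_{p=0}^{n-1}p!$.

It remains to treat $a\to a^0$. The spectrum of $U\sqrt a$ depends continuously on $a$, so $dF(\cdot|a)\to dF(\cdot|a^0)$ weakly. In case (ii), $U\sqrt{a^0}$ is a multiple of a unitary matrix, and the limit is the point mass at $a_1^0$.

In case (i), let $r$ range over a compact interval containing no entry of $a^0$. Near each entry $g_r$ is a polynomial, so by l'H\^opital's rule $L_ag_r$ tends to the Hermite interpolation polynomial of $g_r$ at $a^0$. On the interval, $F(\cdot|a)$ is then a Laurent polynomial of bounded degree with converging coefficients, so it converges together with its derivative. No entry of $a^0$ has multiplicity $n$. The limit therefore involves only the derivatives $g_r^{(p)}(a_b^0)$ with $p\leq n-2$, and these are continuous in $r$ on all of $\R_+$. Hence $F(\cdot|a^0)$ has no jumps, and it has the piecewise smooth density $\lim\rho(\cdot|a)$.

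Finally, \eqref{eq:Mellin} passes to the limit by weak convergence. The function $\chi_{j,s}(a^0)$ is a combination of terms $s^p(a_b^0)^s$ with $p\leq n-2$, while $d_{j,s}$ has degree $n-1$. So for $r\notin\{a_1^0,\dots,a_n^0\}$ the integrals in~\eqref{eq:inv} converge by Dirichlet's test. Fourier inversion for piecewise smooth functions then gives~\eqref{eq:inv} at $a^0$.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

We only need to average an interpolation polynomial over the ensemble.

\begin{lemma}\label{lem:average}
For a polynomial ensemble, a bounded measurable function $g$, $y\in\R$ and $0\leq k\leq n$,
\begin{equation}\label{eq:average}
\int_{\R_+^{n-k}}da_{k+1}\cdots da_n\,\fSV(a)\,L_ag(y)=\frac{(n-k)!}{n!}\,D_k[g](y).
\end{equation}
\end{lemma}

\begin{proof}
Let $k=n$ first. From the first column of $D_n[g](y)$ subtract $\ell_c(y)$ times the column belonging to $a_c$, for each $c$. Interpolation reproduces the polynomials $Pg$ and $K(a_b,\cdot)$, so the column becomes $(L_ag(y),0,\dots,0)^{\mathsf T}$. Thus $D_n[g](y)=n!\,\fSV(a)L_ag(y)$.

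For general $k$, put $h=g-Pg$. By~\eqref{eq:K}, $\int_0^\infty dv\,q_j(v)h(v)=0$ for all $j$. Let $B_k(\lambda)$ be the determinant in~\eqref{eq:D} with the upper left entry replaced by a number $\lambda$. For $\lambda\neq0$, taking the Schur complement of that entry gives $B_k(\lambda)=\lambda\det[K_\lambda(a_b,a_c)]_{b,c=1}^k$, where
\[
K_\lambda(x,x')=K(x,x')+\lambda^{-1}K(x,y)h(x')=\sum_{j=0}^{n-1}q_j(x)\big[p_j(x')+\lambda^{-1}p_j(y)h(x')\big].
\]
The functions in square brackets are still biorthonormal to the $q_j$. Hence~\eqref{eq:out} applies to $K_\lambda$, and
\[
\int_{\R_+^{n-k}}da_{k+1}\cdots da_n\,B_n(\lambda)=(n-k)!\,B_k(\lambda).
\]
Both sides are affine in $\lambda$, so this holds at $\lambda=0$ too. Setting $\lambda=Pg(y)$ gives~\eqref{eq:average}.
\end{proof}

Multiply \eqref{eq:F} and~\eqref{eq:rho} by $\fSV(a)$, integrate over $a_{k+1},\dots,a_n$, and apply Lemma~\ref{lem:average} at $y=-rt$. By~\eqref{eq:f1k} the results are
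\begin{align}
\int_0^r dr'\,f_{1,k}(r';a_1,\dots,a_k)&=\frac{(n-k)!}{n!}\int_0^\infty\frac{dt}{(1+t)^{n+1}}\,D_k[g_r](-rt),\label{eq:first}\\
f_{1,k}(r;a_1,\dots,a_k)&=\frac{(n-k)!}{(n-1)!}\int_0^\infty dt\;D_k[\gamma_{r,t}](-rt).\label{eq:second}
\end{align}
The order of integration can be exchanged for the following reason. We have $|g_r|\leq1$ and $|\gamma_{r,t}|\leq C_nr^{-1}(1+t)^{-n-1}$. Moreover, $\fSV(a)\ell_b(y)$ is a polynomial in $y$ of degree less than $n$ whose coefficients are integrable in $a_{k+1},\dots,a_n$, since by Cramer's rule it is the determinant in~\eqref{eq:K} with its $b$-th column replaced by $K(\cdot,y)$. Both integrands are therefore bounded by $(1+t)^{-2}$ times an integrable function, locally uniformly in $r$.

By dominated convergence, \eqref{eq:second} is continuous in $r$, except possibly at $a_1,\dots,a_k$ when $n=2$. Differentiating~\eqref{eq:first} thus completes the proof of~\eqref{eq:poly}. Formula~\eqref{eq:rhoEV} is the case $k=0$, and the formula for $\rho_{\mathrm{SV}}$ is~\eqref{eq:out} with $k=1$.\qed

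\section{Discussion}\label{sec:discussion}

The proof in~\cite{AK} starts from the inversion of the spherical transform, which is an $n$-fold contour integral with a regularising factor. Removing that factor takes a Mellin convolution, the Gelfand--Naimark integral, a principal value and repeated integrations by parts. The closed formula is then reached by residues and an extension of Andr\'eief's identity. The argument above works at fixed singular values, where all measures have compact support. There it is enough to know the moments of order $m\geq n$, and these are averages of polynomials. Theorem~\ref{thm:poly} depends only on Lemma~\ref{lem:high}, Section~\ref{sec:cond} and Section~\ref{sec:poly}, and so involves no contour integral at all.

The restriction $m\geq n$ in Lemma~\ref{lem:high} is necessary. For $a=(1,\dots,1)$ the left-hand side of~\eqref{eq:high} is $n$, while the right-hand side is $\min(m,n)$ by~\cite{DE}.

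The case $n=2$, treated in~\cite{AK} by a separate integration, needs no extra work here. For $a_1<r<a_2$, Theorem~\ref{thm:cond} gives
\[
F(r|a)=\Big(1-\frac{a_1}r\Big)\frac{a_2+r}{2(a_2-a_1)},\qquad \rho(r|a)=\frac{1+a_1a_2/r^2}{2(a_2-a_1)},
\]
in agreement with the $1,2$-point function found there. The specialisation of Theorem~\ref{thm:poly} to P\'olya ensembles is a further computation, for which we refer to \cite[Section~4]{AK}.

\end{document}
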